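# Rank-one flows and transformations with prescribed ergodic products

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a mixing rank-one infinite measure preserving flow $T$ such that $T_{t_1}\times\cdots\times T_{t_k}$ is ergodic exactly when $t_1=\cdots=t_k\ne0$. Thus each $T_t$, $t\neq 0$, has infinite ergodic index while $T_t\times T_t^{-1}$ is not ergodic, which answers a question of Bergelson. More generally, we describe all possible families of ergodic products of powers of a transformation, and all such families for flows that contain countably many directions. We also show that the description fails for uncountable families.

## 0. Introduction

Kakutani and Parry [KP] showed that, in infinite measure, ergodicity of one Cartesian power of a transformation need not pass to the next. A transformation whose Cartesian powers are all ergodic is said to have *infinite ergodic index*. Danilenko and Solomko [DaSo] built a rank-one flow with this property. Danilenko and Park [DaP] built a rank-one infinite measure preserving flow in which every $T_t$, $t\ne0$, has it, and asked for an effective construction.

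Infinite ergodic index does not imply that $T\times T^2$ is ergodic [AFS]. This led Bergelson to ask:

> *Is there a transformation $T$ of infinite ergodic index such that $T\times T^{-1}$ is not ergodic?*

Rank-one examples with $T\times T$ ergodic and $T\times T^{-1}$ non-ergodic were found in [C–V] and extended to Abelian groups in [Da2]. To our knowledge, the question has remained open even if only $T\times T\times T$ is required to be ergodic; see [Da2, §3] and [LSA].

We strengthen the theorem of [DaP] so that every nontrivial element of the flow answers Bergelson's question. An infinite measure preserving action is *mixing* (or of zero type) if $\mu(T_gA\cap A)\to0$ as $g\to\infty$ whenever $\mu(A)<\infty$.

**Theorem 0.1.** *There is an effectively constructed mixing rank-one infinite measure preserving flow $T$ such that, for all $k\geq 1$, the transformation $T_{t_1}\times\cdots\times T_{t_k}$ is ergodic if and only if $t_1=\cdots=t_k\ne0$.*

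This is a special case of a classification. Let $G$ be $\mathbb R$ or $\mathbb Z$, and put $G^*:=G\setminus\{0\}$. A *tuple* is an element of $(G^*)^k$ with $k\ge2$. For a measure preserving $G$-action $T$ and $g\in G^k$, write $T_g:=T_{g_1}\times\cdots\times T_{g_k}$. Put
$$\mathcal E(T):=\{\text{tuples } t \mid \text{the action } (T_{\tau t})_{\tau\in G}\text{ is ergodic}\}.$$
If $G=\mathbb Z$, or if $(1,1)\in\mathcal E(T)$, then $t\in\mathcal E(T)$ just means that the transformation $T_t$ is ergodic (Lemma 1.1).

Write $s\preceq t$ if $s=\rho\cdot(t_{i_1},\dots,t_{i_l})$ for a real $\rho\ne0$ and pairwise distinct indices $i_1,\dots,i_l$. A family $\mathcal E$ of tuples is *hereditary* if, together with $t$, it contains every tuple $s\preceq t$. Let
$$\Lambda(\mathcal E):=\{t_2/t_1\mid (t_1,t_2)\in\mathcal E\}.$$

**Theorem 0.2.** *Let $\mathcal E$ be a nonempty family of real tuples with $\Lambda(\mathcal E)$ countable. Then $\mathcal E=\mathcal E(T)$ for a measure preserving flow $T$ if and only if $\mathcal E$ is hereditary and $\Lambda(\mathcal E)$ is a $G_\delta$ set. In this case $T$ can be chosen mixing, rank-one and infinite measure preserving.*

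For transformations no topological condition is needed.

**Theorem 0.3.** *A nonempty family $\mathcal E$ of integer tuples has the form*
$$\{(n_1,\dots,n_k)\mid k\ge 2,\ T^{n_1}\times\cdots\times T^{n_k}\text{ is ergodic}\}$$
*for an invertible measure preserving transformation $T$ if and only if it is hereditary. In this case $T$ can be chosen mixing, rank-one and infinite measure preserving.*

The closest earlier result is due to Adams and Silva [AS], who prescribed the ergodic products $T^p\times T^q$ with $0<p<q$. Theorem 0.3 covers all lengths, signs and repetitions. In particular, it solves Problems (2) and (3) of [Da2, §3].

It is natural to guess that for flows every hereditary $G_\delta$ family occurs, countable or not. This is false.

**Theorem 0.4.** *Let $T$ be a measure preserving flow and $k\ge3$. If $\mathcal E(T)\cap\mathbb R^k$ has positive Lebesgue measure, then $\mathcal E(T)$ contains almost every point of $\mathbb R^{k-1}$.*

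For instance, the tuples whose entries all have the same sign form an open hereditary family that no flow realizes.

We use the $(C,F)$-construction. Each step helps one product $T_t$ to become ergodic, while preserving an invariant of every $T_s$ with $s\not\preceq t$. The difficulty is to separate $(1,\dots,1)$ from $(1,-1)$. For two points this is done in [C–V] and [Da2] by an exchange of the form $(a,-b)\mapsto(b,-a)$. We run a variant of that exchange for all pairs among $k$ points at once. The remaining $k-2$ points are placed in discrete cubes, which let them follow the exchange with a probability independent of the size of the cube.

## 1. Preliminaries: $(C,F)$-actions and ergodic products

All measure spaces are standard, non-atomic and $\sigma$-finite, and all actions are Borel.

We recall the $(C,F)$-construction of del Junco and Danilenko (see [Da1] and [DaP, §1]). Let $h_0:=1$, let $h_1,h_2,\dots$ be even positive integers, and put $F_n:=G\cap[-h_n,h_n)$. Let $C_n\subset G$ be finite sets with $\#C_n>1$ such that
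$$\text{the sets }F_{n-1}+c,\ c\in C_n,\text{ are disjoint and lie in }[-h_n/2,h_n/2).\tag{1-1}$$
Put $X_n:=F_n\times C_{n+1}\times C_{n+2}\times\cdots$. Give $F_n$ the Haar measure divided by $\#C_1\cdots\#C_n$, and give each $C_j$ the uniform probability. The maps
$$(f,c_{n+1},c_{n+2},\dots)\mapsto(f+c_{n+1},c_{n+2},\dots)$$
are measure preserving embeddings $X_n\to X_{n+1}$. Let $(X,\mu)$ be the union of the $X_n$. By (1-1), $\mu(X_n)\ge2\mu(X_{n-1})$, so $\mu$ is infinite.

Adding $g$ to the $F_n$-coordinate, for $n$ large enough, defines a measure preserving $G$-action $T$ on $X$. It is ergodic and of rank one. Two points $x=(f,c_{m+1},\dots)$ and $x'=(f',c'_{m+1},\dots)$ of $X_m$ satisfy $x'=T_gx$ if and only if $c_n=c_n'$ eventually and
$$g=f'-f+\sum_{n>m}(c'_n-c_n).\tag{1-2}$$
Also, by (1-1),
$$\Big|f'-f+\sum_{m<j\le n}(c'_j-c_j)\Big|<2h_n\qquad(n\ge m).\tag{1-3}$$

Now let $T$ be any measure preserving $G$-action. If $T$ is ergodic, then so is the $G^k$-action $(T_g)_{g\in G^k}$. The next two lemmas use standard arguments and give the necessity in Theorems 0.2 and 0.3.

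**Lemma 1.1.** *Let $t\in\mathcal E(T)$. If $G=\mathbb Z$ or $(1,1)\in\mathcal E(T)$, then the transformation $T_{\tau t}$ is ergodic for each $\tau\in G^*$.*

*Proof.* Passing to factors, we see that $T$ is ergodic and $(t_1,t_2)\in\mathcal E(T)$. We first show that every eigenfunction $u$ of $T$ with $|u|=1$ is constant. If $(1,1)\in\mathcal E(T)$, this holds because $u\otimes\bar u$ is invariant. If $G=\mathbb Z$, then $u^{t_2}\otimes\bar u^{t_1}$ is invariant under $T_{t_1}\times T_{t_2}$. Hence $u^{t_1}$ is constant, so the eigenvalue $\lambda$ satisfies $\lambda^{t_1}=1$. Then $u\otimes1$ is invariant too, and $u$ is constant.

Suppose that $T_{\tau t}$ is not ergodic. The compact group $G/\tau G$ then acts nontrivially on the bounded $T_{\tau t}$-invariant functions. Taking a Fourier coefficient, we get a bounded $\varphi\ne0$ and a character $\chi\ne1$ with $\varphi\circ T_{\rho t}=\chi(\rho)\varphi$ for all $\rho\in G$. Since $t\in\mathcal E(T)$, the functions $|\varphi|$ and $\varphi\circ T_g/\varphi$, $g\in G^k$, are constant. So $\varphi$ is an eigenfunction of the $G^k$-action, and its character is nontrivial on some coordinate axis. Fixing the other variables gives a nonconstant eigenfunction of $T$, a contradiction. ∎

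**Lemma 1.2.** *The family $\mathcal E(T)$ is hereditary. If $G=\mathbb R$, then each $\mathcal E(T)\cap\mathbb R^k$ is a $G_\delta$ set, and hence so is $\Lambda(\mathcal E(T))$.*

*Proof.* Ergodicity survives permutation and deletion of coordinates. Invariance under scaling is obvious for $G=\mathbb R$. For $G=\mathbb Z$ it follows from Lemma 1.1 and the ergodicity of roots of ergodic transformations.

Let $G=\mathbb R$ and $\nu:=\mu^k$. Fix a countable dense family of subsets of $X^k$ of finite positive measure. We claim that $t\in\mathcal E(T)$ if and only if, for all $A,B$ in this family, there are finitely many reals $\tau_i$, disjoint sets $A_i\subset A$ and disjoint sets $B_i\subset B$ with
$$\sum_i\nu(T_{\tau_it}A_i\cap B_i)>\tfrac12\min(\nu(A),\nu(B)).$$
Necessity follows by exhaustion. Conversely, if $E$ is a nontrivial invariant set, then the sum is at most $\nu(A\setminus E)+\nu(B\cap E)$. So the inequality fails when $A$ and $B$ are close to fixed subsets of $E$ and of its complement. For fixed $A,B$ the condition is open in $t$. ∎

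For a similar property of recurrent directions, see [JŞ].

## 2. Two combinatorial facts

The first fact separates common translations from opposite ones. For a vector $b\in\mathbb R\times\mathbb R^J$, call its first coordinate the *state* of $b$ and denote it by $\sigma(b)$.

**Lemma 2.1.** *For $k\ge2$ and $N\ge1$, there are a finite set $J$ and finite sets $B_1,\dots,B_k\subset\{0,1\}\times\mathbb Z^J$ of equal cardinality with the following properties.*

(a) *All coordinates of the vectors in $B_i-B_i$ lie in $\{0,\pm1\}$.*

(b) *There are a set $P_0\subset B_1\times\cdots\times B_k$ of proportion at least $2^{-k^3}$ and an injection $P_0\to B_1\times\cdots\times B_k$ of the form*
$$(b_1,\dots,b_k)\mapsto(b_1+v,\dots,b_k+v),$$
*where $v$ depends on $(b_1,\dots,b_k)$ and $\sigma(v)=1$.*

(c) *For $i\ne j$, call $(b,\tilde b)\in B_i\times B_j$ exceptional if there is $v$ with $\sigma(v)\ne0$, $b+v\in B_i$ and $\tilde b-v\in B_j$. The proportion of exceptional pairs is at most $1/N$.*

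*Proof.* Let $S$ be the standard basis of $\mathbb R^N$ and $Q:=\{0,1\}^N$. Our vectors consist of a state and one block $b^{ij}\in\mathbb Z^N$ for each ordered pair $(i,j)$ of distinct indices in $\{1,\dots,k\}$. The set $B_l$ consists of all vectors of state $0$ or $1$ whose blocks $b^{ij}$ lie in the following sets:

| | $l=i$ | $l=j$ | $l\notin\{i,j\}$ |
|---|---|---|---|
| state $0$ | $S$ | $\{0\}$ | $Q$ |
| state $1$ | $\{0\}$ | $-S$ | $Q$ |

In each $B_l$, each state contains $N^{k-1}2^{N(k-1)(k-2)}$ vectors. Property (a) is clear from the table.

(b) Suppose that $b_1,\dots,b_k$ all have state $0$. Define $v$ by $\sigma(v):=1$ and $v^{ij}:=-b_i^{ij}$. Then
$$(b_i+v)^{ij}=0,\qquad (b_j+v)^{ij}=v^{ij}\in-S.$$
For $l\notin\{i,j\}$, we have $(b_l+v)^{ij}\in Q$ exactly when $b_l^{ij}$ has a $1$ in the position marked by $b_i^{ij}$. These are $k(k-1)(k-2)$ independent events of probability $1/2$. Let $P_0$ be the set where all states are $0$ and all these events occur. Its proportion is $2^{-k-k(k-1)(k-2)}\ge2^{-k^3}$. The map is injective, because $v^{ij}=(b_j+v)^{ij}$ can be read from the image.

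(c) The states of an exceptional pair differ. By symmetry, consider $\sigma(b)=0$ and $\sigma(\tilde b)=1$. Then $b+v\in B_i$ has state $1$ and $\tilde b-v\in B_j$ has state $0$. Both have zero $(i,j)$-block, so $b^{ij}+\tilde b^{ij}=0$. Given the states, $b^{ij}$ and $-\tilde b^{ij}$ are independent and uniform in $S$. They coincide with probability $1/N$. ∎

The second fact provides one step of the construction. Distances in $\mathbb R^l$ are taken in the maximum norm.

**Lemma 2.2.** *Let $t\in(G^*)^k$ with $k\geq2$, let $e\in G^k$, and let $h,n\in\mathbb N$. Let $K\subset\mathbb R^*$ be a compact set containing $1$ such that none of the numbers $\pm t_i/t_j$, $1\le i,j\le k$, is an accumulation point of $K$. Then there is a finite set $C\subset G$, $\#C>1$, with the following properties.*

(i) *Distinct points of $C$ are more than $4h$ apart.*

(ii) *There are a set $P\subset C^k$ of proportion at least $2^{-k^3-1}$ and an injection $\gamma:P\to C^k$ with $\gamma(c)-c\in\mathbb Zt+e$ for all $c\in P$.*

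(iii) *For $2\le l\le n$, there is a set $\Omega_l\subset C^l$ of proportion at least $1-2^{-n}$ such that the following holds. Let $s\in(G^*)^l$ satisfy $s\not\preceq t$ and $s_p/s_1\in K$ for all $p$. If $c\in\Omega_l$, $c'\in C^l$, and $c'-c$ is within $2h$ of the line $\mathbb Rs$, then $c'-c\in\mathbb Rs$.*

(iv) *For each $g\in G$, the proportion of $c\in C$ such that $|c'-c-g|\le2h$ for some $c'\in C\setminus\{c\}$ is at most $2^{-n}$.*

*Proof.* Put $M:=2^{n+1}n^2k^2$ and $N:=M^{k+1}$, and take $B_1,\dots,B_k$ from Lemma 2.1. We first build a set of vectors and then map it into $G$.

Call the elements of $\{1,\dots,M\}$ *labels*, and let $u_1,\dots,u_M$ be the standard basis of $\mathbb R^M$. Let $\mathcal A$ be the set of sequences $\alpha=(\alpha_1,\dots,\alpha_k)$ of distinct labels, and put
$$V:=\mathbb R^M\oplus\bigoplus_{\alpha\in\mathcal A}(\mathbb R\times\mathbb R^J).$$
For a label $a$, let $D_a$ consist of all vectors $d=(u_a,(d^\alpha)_{\alpha\in\mathcal A})$ such that

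- $d^\alpha=t_i\,b^\alpha(d)$ with $b^\alpha(d)\in B_i$, if $a=\alpha_i$;
- $d^\alpha=0$, if $a$ does not occur in $\alpha$.

Put $D:=\bigsqcup_aD_a$. The sets $D_a$ have equal cardinality. Thus a uniformly chosen $d\in D$ has a uniform label, and given the label the vectors $b^\alpha(d)$ are independent and uniform. For $d\in D_a$, set
$$\phi(d):=\sum_{(\alpha,i):\ \alpha_i=a}e_i\,\sigma(b^\alpha(d)).$$

Let $R:=\max_{r\in K}|r|$ and $H:=(1+R)(4h+2\max|\phi|)$. Consider vectors of the form
$$z=(\tilde d'-\tilde d)-r(d'-d),\qquad d,d',\tilde d,\tilde d'\in D,\quad r\in K.$$
Their coordinates are bounded in modulus by some $\kappa$. By the assumption on $K$, there is $\delta>0$ such that $|x-ry|\ge\delta$ whenever $r\in K$, $x\ne ry$, and $x,y$ both lie in $\{0,\pm1\}$ or both lie in $\{0,\pm t_1,\dots,\pm t_k\}$.

Number the coordinates of $V$ by $1,2,\dots$, putting the $M$ label coordinates last. Fix an integer $q>1+(H+\kappa)/\delta$, and define
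$$\omega(z):=\sum_jz_jq^j,\qquad \pi:=\omega+\phi:D\to G,\qquad C:=\pi(D).$$
We will use the following property.

(∗) *Suppose that $|\pi(\tilde d')-\pi(\tilde d)-r(\pi(d')-\pi(d))|\le4h(1+R)$. Then the label coordinates of $z$ vanish. If, moreover, $d'$ has the same label as $d$ and $\tilde d'$ has the same label as $\tilde d$, then $z=0$.*

Indeed, the hypothesis gives $|\omega(z)|\le H$. If the last nonzero coordinate $z_j$ had modulus at least $\delta$, we would have
$$|\omega(z)|\ge\delta q^j-\kappa q^j/(q-1)>H.$$
Every nonzero label coordinate has modulus at least $\delta$. Under the additional assumption, so does every nonzero coordinate, by Lemma 2.1(a). This proves (∗).

(i) Apply (∗) with $d'=d$ and $r=1$. It shows that $|\pi(\tilde d')-\pi(\tilde d)|\le4h$ forces $\tilde d'=\tilde d$. In particular, $\pi$ is a bijection of $D$ onto $C$.

(ii) At least half of the sequences $(d_1,\dots,d_k)\in D^k$ have distinct labels, and these labels form some $\alpha\in\mathcal A$. If $(b^\alpha(d_1),\dots,b^\alpha(d_k))\in P_0$, take $v$ from Lemma 2.1(b) and add $t_iv$ to $d_i^\alpha$ for each $i$. This operation preserves the labels and is injective. It increases $\pi(d_i)$ by $\tau t_i+e_i$, where $\tau\in\mathbb Z$ is the value of $\omega$ on $v$ placed in the component $\alpha$.

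(iii) Let $\Omega_l$ consist of the sequences $(\pi(d_1),\dots,\pi(d_l))$ such that the labels $a_1,\dots,a_l$ are distinct and none of the pairs $(b^\alpha(d_p),b^\alpha(d_{p'}))$, $p\ne p'$, that are defined is exceptional. The complement of $\Omega_l$ has proportion at most
$$n^2/M+n^2M^k/N\le2^{-n}.$$

Take $s,c,c'$ as in (iii). Write $c_p=\pi(d_p)$ and $c'_p=\pi(d_p')$, let $a'_p$ be the label of $d'_p$, and put $r_p:=s_p/s_1$. Then
$$|c'_p-c_p-r_p(c'_1-c_1)|\le2h(1+R).$$
So (∗) gives
$$u_{a'_p}-u_{a_p}=r_p(u_{a'_1}-u_{a_1})\quad\text{for all }p.\tag{2-1}$$

*Case 1: $a'_1=a_1$.* Then no label changes, and (∗) gives $d'_p-d_p=r_p(d'_1-d_1)$ for all $p$. We claim that no state changes either.

Suppose that the state in some component $\alpha$ changes for some $p$. Then it changes for all $p$. Hence $a_p=\alpha_{i_p}$ with distinct indices $i_p$. The vectors $v_p:=b^\alpha(d'_p)-b^\alpha(d_p)$ satisfy
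$$\sigma(v_p)=\pm1,\qquad t_{i_p}v_p=r_pt_{i_1}v_1.$$
Therefore $v_p=\pm v_1$. If $v_p=-v_1$ for some $p$, then the pair $(b^\alpha(d_1),b^\alpha(d_p))$ is exceptional, which is excluded. So $v_p=v_1$ and $t_{i_p}=r_pt_{i_1}$ for all $p$. This means $s\preceq t$, a contradiction.

Thus $\phi(d'_p)=\phi(d_p)$ for all $p$, and
$$c'_p-c_p=\omega(d'_p-d_p)=r_p(c'_1-c_1).$$
That is, $c'-c\in\mathbb Rs$.

*Case 2: $a'_1\ne a_1$.* By (2-1), $\{a_p,a'_p\}=\{a_1,a'_1\}$ for all $p$. The $a_p$ are distinct, so $l=2$, $a'_1=a_2$, $a'_2=a_1$ and $r_2=-1$. Hence $|c'_1+c'_2-c_1-c_2|\le4h$. The pair $c'':=(c'_2,c'_1)$ has the same labels as $c$, and $c''-c$ is within $2h$ of the line $\mathbb Rs=\mathbb R(1,-1)$. Case 1, applied to $c''$, gives $c'_1+c'_2=c_1+c_2$. So again $c'-c\in\mathbb Rs$.

(iv) Fix $d\ne d'$ with $|\pi(d')-\pi(d)-g|\le2h$, if such a pair exists. Let $\tilde d,\tilde d'$ be another such pair, where $\tilde d$ and $d$ have different labels. By (∗) with $r=1$, the vectors $\tilde d'-\tilde d$ and $d'-d$ have the same label coordinates. As the initial labels differ, these coordinates vanish. So (∗) gives $\tilde d'-\tilde d=d'-d$.

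Choose $\alpha$, depending only on $d$ and $d'$, with $(d'-d)^\alpha\ne0$. The labels of both $d$ and $\tilde d$ occur in $\alpha$. Thus the points counted in (iv) carry at most $k$ labels, and their proportion is at most $k/M\le2^{-n}$. ∎

## 3. Proof of the main results

*Proof of Theorems 0.2 and 0.3.* Necessity is Lemma 1.2. For the converse, let $\mathcal E$ satisfy the stated conditions, and put
$$\Lambda':=\Lambda(\mathcal E)\cup(-\Lambda(\mathcal E))\cup\{1,-1\}.$$
By heredity, $\pm t_i/t_j\in\Lambda'$ for all $t\in\mathcal E$ and all $i,j$.

Choose compact sets $K_1\subset K_2\subset\cdots\subset\mathbb R^*$ containing $1$ such that

- their union contains all ratios of elements of $G^*$;
- no point of $\Lambda'$ is an accumulation point of any $K_n$.

For $G=\mathbb Z$, take finite sets exhausting $\mathbb Q\setminus\{0\}$. For $G=\mathbb R$, the set $\Lambda'$ is a countable $G_\delta$. So $\mathbb R^*\setminus\Lambda'$ is an increasing union of compact sets, and we add to the $n$-th of them the first $n$ points of $\Lambda'$, listed starting with $1$.

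Fix a countable set $\mathcal E_0\subset\mathcal E$ containing a multiple of each element of $\mathcal E$. For $G=\mathbb Z$ take $\mathcal E_0=\mathcal E$. Let $(t^{(n)},e^{(n)})_{n\ge1}$ be a sequence that lists infinitely often each pair $(t,e)$, where $t\in\mathcal E_0$ and $e$ is a vector of the same length with entries in $G\cap\mathbb Q$.

Given $h_{n-1}$, let $C_n$ be the set provided by Lemma 2.2 for the data $t^{(n)},e^{(n)},h_{n-1},n,K_n$. Let $h_n$ be the least even integer for which (1-1) holds. It exists by Lemma 2.2(i). Let $T$ be the associated $(C,F)$-action. It is of rank one and preserves an infinite measure.

**Claim 1.** $\mathcal E\subset\mathcal E(T)$.

It suffices to consider $t\in\mathcal E_0$, say of length $k$. Let $\varphi$ be a bounded function on $X^k$ invariant under $(T_{\tau t})_{\tau\in G}$. Fix $e\in(G\cap\mathbb Q)^k$ and put $\psi:=\varphi\circ T_e$. We work on
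$$X_m^k=F_m^k\times C_{m+1}^k\times C_{m+2}^k\times\cdots$$
with the normalized product measure.

Given $\varepsilon>0$, choose functions $\varphi_0,\psi_0$ of finitely many coordinates with $\|\varphi-\varphi_0\|_1<\varepsilon$ and $\|\psi-\psi_0\|_1<\varepsilon$. Choose $n>m$ beyond these coordinates with $(t^{(n)},e^{(n)})=(t,e)$. Take $P$ and $\gamma$ from Lemma 2.2(ii), and let $Z:=\{x\in X_m^k\mid c_n\in P\}$.

Replacing $c_n$ by $\gamma(c_n)$ defines a measure preserving injection $\Gamma:Z\to X_m^k$. By (1-2), $\Gamma x=T_{\tau t+e}x$ for some integer $\tau$ depending on $c_n$. Hence $\varphi\circ\Gamma=\psi$ on $Z$. Also, $\varphi_0\circ\Gamma=\varphi_0$ on $Z$. Since $Z$ is independent of $(\varphi_0,\psi_0)$,
$$2^{-k^3-1}\|\varphi_0-\psi_0\|_1\le\int_Z|\varphi_0-\psi_0|\le\int_Z|\varphi_0-\varphi|\circ\Gamma+\int_Z|\psi-\psi_0|<2\varepsilon.$$
As $\varepsilon$ and $m$ are arbitrary, $\varphi\circ T_e=\varphi$. The vectors $e$ are dense in $G^k$. So $\varphi$ is invariant under the ergodic $G^k$-action, and is therefore constant.

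**Claim 2.** $\mathcal E(T)\subset\mathcal E$.

Let $s\notin\mathcal E$ be a tuple of length $l$. By heredity, $s\not\preceq t^{(n)}$ for all $n$. Choose $m\ge l$ such that all $s_p/s_1$ lie in $K_m$. Let $\Omega^{(n)}\subset C_n^l$ be the sets from Lemma 2.2(iii). The set $Y:=\prod_{n>m}\Omega^{(n)}$ has probability at least $1-2^{-m}>0$.

Suppose that $x=(f,c_{m+1},\dots)\in F_m^l\times Y$ and $T_{\tau s}x=(f',c'_{m+1},\dots)\in X_m^l$. Put
$$g_n:=f'-f+\sum_{m<j\le n}(c'_j-c_j).$$
By (1-2), $g_n=\tau s$ for large $n$. If $n>m$ and $g_n\in\mathbb Rs$, then $c'_n-c_n=g_n-g_{n-1}$ is within $2h_{n-1}$ of $\mathbb Rs$, by (1-3). By Lemma 2.2(iii), it lies on $\mathbb Rs$. Hence $g_{n-1}\in\mathbb Rs$. Descending to $n=m$, we obtain
$$f'-f\in\mathbb Rs.$$

Since $s_2\ne0$, there are neighborhoods $A$ of $0$ and $A'$ of $(1,0,\dots,0)$ in $F_m^l$ with $(A'-A)\cap\mathbb Rs=\emptyset$. The orbit of $A\times Y$ under $(T_{\tau s})_{\tau\in G}$ therefore misses $A'\times\prod_{n>m}C_n^l$. Both sets have positive measure, so $s\notin\mathcal E(T)$.

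**Claim 3.** *$T$ is mixing.*

Let $|g|\ge2h_m$, and let $x$ and $x'=T_gx$ lie in $X_m$. By (1-2), there is a last index $n>m$ with $c_n\ne c'_n$. By (1-3) and Lemma 2.2(i),
$$|c'_n-c_n-g|<2h_{n-1}\quad\text{and}\quad 2h_{n-1}<|g|<2h_n.$$
Thus $n=n(g)$ depends only on $g$, and it tends to infinity with $|g|$. Lemma 2.2(iv) gives
$$\mu(X_m\cap T_{-g}X_m)\le2^{-n(g)}\mu(X_m).$$
Since the sets $X_m$ exhaust $X$, the claim follows. ∎

*Proof of Theorem 0.1.* Apply Theorem 0.2 to the family of constant tuples, for which $\Lambda(\mathcal E)=\{1\}$. By Lemma 1.1, all Cartesian powers of each $T_t$, $t\ne0$, are ergodic. Every other product is non-ergodic, because either it has an identity factor or the flow containing it is non-ergodic.

To make the construction explicit, take $\mathcal E_0=\{(1,1),(1,1,1),\dots\}$ and
$$K_n:=\{\pm1\}\cup\{r\mid 1/n\le|r|\le n,\ \big||r|-1\big|\ge1/n\}.$$
In Lemma 2.2 we may then use $\delta=1/n$ and $\kappa=2n+2$, and take the least admissible $q$. So $C_n$ and $h_n$ are given by an explicit recursion in rational numbers. ∎

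## 4. Families of positive measure

We use the Hopf decomposition and the ratio ergodic theorem (see [Aa]). Recall that an ergodic flow is conservative unless it is isomorphic to the translation flow on $\mathbb R$.

If $t\in\mathcal E(T)$, then $(T_{\tau t})_{\tau\in\mathbb R}$ is conservative. Otherwise it would have an orbit of full measure. Then $X$ would be a line or a circle with Haar measure, and one-parameter orbits in $X^k$ would be null.

*Proof of Theorem 0.4.* Put $l:=k-1$. The flow $T$ is ergodic, and hence so is the $\mathbb R^l$-action on $X^l$. Fix $A\subset X$ with $0<\mu(A)<\infty$, and put
$$N_x(r):=\int_{-r}^r1_A(T_\tau x)\,d\tau.$$

*Step 1. For almost every $y\in X^l$,*
$$\limsup_{r\to\infty}\,r^{1-l}\prod_{i=1}^lN_{y_i}(r)=\infty.\tag{4-1}$$

By scale invariance, $U:=\mathcal E(T)\cap[-1,1]^k$ has positive measure. Conservativity, Fubini's theorem and the substitution $g=\tau t$ give, for almost every $x\in A^k$,
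$$\infty=\int_U\int_1^\infty1_{A^k}(T_{\tau t}x)\,d\tau\,dt\le\int_1^\infty\tau^{-k}\prod_{i=1}^kN_{x_i}(\tau)\,d\tau.$$
Suppose that (4-1) fails for each of the $k$ points obtained by deleting one coordinate of $x$. Multiplying the resulting bounds gives
$$\prod_{i=1}^kN_{x_i}(r)=O\big(r^{k(k-2)/(k-1)}\big)=O\big(r^{k-1-1/(k-1)}\big).$$
Then the last integral converges, which is impossible. So (4-1) holds on a set of positive measure. This set is $\mathbb R^l$-invariant, and hence conull.

*Step 2. The flow $(T_{\tau s})_{\tau\in\mathbb R}$ is conservative for every $s\in(\mathbb R^*)^l$.*

Its dissipative part is $\mathbb R^l$-invariant. If this part is not null, it is conull. Then there are $L>0$ and a set $W\subset A^l$ of positive measure on which (4-1) holds and
$$\int_{\mathbb R}1_{A^l}(T_{\tau s}y)\,d\tau\le L.$$
For every $z\in X^l$, the set $\{g\in\mathbb R^l\mid T_gz\in W\}$ meets each line parallel to $s$ in a set of length bounded in terms of $L$ and $s$. Hence it meets each cube of side $2r$ in a set of volume at most $\beta r^{l-1}$, where $\beta=\beta(L,s)$.

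Fix $M>0$. Let $W_R$ consist of those $y\in W$ for which $\prod_iN_{y_i}(r)\ge Mr^{l-1}$ for some $r\in[1,R]$. By (4-1), $W_R$ increases to $W$ as $R\to\infty$.

Each $g\in[-\rho,\rho]^l$ with $T_gz\in W_R$ is the center of a cube of side $2r\le2R$ over which the integral of $g'\mapsto1_{A^l}(T_{g'}z)$ is at least $Mr^{l-1}$. By Vitali's covering lemma, the fivefold dilates of a disjoint family of these cubes cover all such $g$. Therefore
$$\int_{[-\rho,\rho]^l}1_{W_R}(T_gz)\,dg\le\frac{5^{l-1}\beta}{M}\int_{[-\rho-R,\rho+R]^l}1_{A^l}(T_gz)\,dg.$$
Integrate in $z$, divide by $(2\rho)^l$, and let $\rho\to\infty$ and then $R\to\infty$. We get $\mu^l(W)\le5^{l-1}\beta\mu(A)^l/M$. As $M$ is arbitrary, $W$ is null, a contradiction.

*Step 3. Almost every $s\in\mathbb R^l$ lies in $\mathcal E(T)$.*

We use a variant of Hopf's argument. By Step 2, the flow $(s,y)\mapsto(s,T_{\tau s}y)$ on $\mathbb R^l\times X^l$ is conservative. Let $\varphi$ be a bounded invariant Borel function, which we may take to be invariant at every point. We show that $\varphi$ depends only on $s$. It suffices to prove, for each $e\in\mathbb R^l$, that $\varphi$ agrees almost everywhere with the invariant function
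$$\psi(s,y):=\varphi(s,T_ey).$$
Convolving along the $\mathbb R^l$-action with a smooth approximate identity and rescaling, we may assume that $g\mapsto\varphi(s,T_gy)$ is $1$-Lipschitz for all $(s,y)$.

Suppose that $|\varphi-\psi|>2\eta$ on a set of positive measure, where $\eta>0$. By the theorems of Lebesgue, Fubini and Egorov, this set has a subset $Z$ of positive measure on which
$$\rho^{-l}\int_{|v|\le\rho}\big(|\varphi(s+v,y)-\varphi(s,y)|+|\psi(s+v,y)-\psi(s,y)|\big)\,dv\to0\tag{4-2}$$
uniformly as $\rho\to0$.

Choose $(s,y)\in Z$ that returns to $Z$ at arbitrarily large times $\tau$. For such a $\tau$, put $y':=T_{\tau s}y$. If $|v-e|\le\eta$, then invariance gives
$$\varphi(s+v/\tau,y)=\varphi(s+v/\tau,T_vy').$$
The right-hand side differs from $\psi(s+v/\tau,y')$ by at most $\eta$. Average over the ball $|v-e|\le\eta$, and apply (4-2) at $(s,y)$ and at $(s,y')$ with $\rho=(|e|+\eta)/\tau$. This yields
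$$|\varphi(s,y)-\psi(s,y')|\le\eta+o(1)\qquad(\tau\to\infty).$$
Since $\psi(s,y')=\psi(s,y)$, this contradicts the choice of $Z$.

Thus every invariant function depends only on $s$. Apply this to the limits in the ratio ergodic theorem, for a countable dense family of numerators in $L^1(\mu^l)$ and a fixed positive integrable denominator. For almost every $s$, all these limits are constant in $y$. For such $s$, the flow $(T_{\tau s})_{\tau\in\mathbb R}$ is ergodic. ∎

## 5. Concluding remarks

**5.1.** Theorem 0.1 answers the question on effective constructions in [DaP, §4.1]. If only infinite ergodic index of every $T_t$ is wanted, there is a shorter route: by Lemma 1.1, the flow of [DaSo] already has this property.

**5.2.** The $G_\delta$ condition is needed only to control all real tuples at once. Let $\mathcal E$ be any nonempty hereditary family with $\Lambda(\mathcal E)$ countable, and let $\mathcal N$ be a countable set of tuples outside $\mathcal E$. Run the proof in §3 with finite sets $K_n$ that exhaust the ratios occurring in $\mathcal N$. It gives a mixing rank-one flow with $\mathcal E\subset\mathcal E(T)$ and $\mathcal N\cap\mathcal E(T)=\emptyset$. For example, there is a flow for which a rational tuple is ergodic exactly when its entries have the same sign. By Theorem 0.4, this is impossible for real tuples.

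**5.3.** We have not described the families $\mathcal E(T)$ that contain uncountably many directions. Theorem 0.4 shows that the answer must involve measure as well as topology: the set $\mathcal E(T)\cap\mathbb R^k$ is null or conull for all but at most one $k$. A first test case is the following.

> *Is there a flow such that $T_{t_1}\times\cdots\times T_{t_k}$ is ergodic for all positive $t_1,\dots,t_k$, but $T_1\times T_{-1}$ is not?*
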